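\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rmin}{\rho_{\mathrm{min}}}
\newcommand{\rmax}{\rho_{\mathrm{max}}}
\newcommand{\tq}{\tilde q}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\step}[1]{\par\vspace{4pt}\noindent\textbf{#1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Traveling Waves of a Space-time Nonlocal Traffic Flow Model:\\ Global Stability, Shock Layers and Long Time Behavior}
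\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shock waves in a nonlocal traffic flow model in which information about the density travels at a finite speed. Du, Huang, Scott and Shen, who introduced the model, conjectured that its traveling waves are local attractors. Away from vacuum, we prove that they are global attractors. The wave and the perturbation may both be large, and no convexity is required of the kernel, the velocity or the flux. Under a mild nonlinearity condition on the flux, the same waves describe general solutions in two further regimes. For large times, every solution whose initial density has mean values at $\pm\infty$ resolves into traveling waves and rarefaction waves. In the nonlocal-to-local limit, the density converges uniformly away from the shocks of the entropy solution, and at the shocks it is uniformly approximated by rescaled traveling waves. The results include the model without delay.
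\end{abstract}

\section{Introduction}

\subsection{The nonlocal space-time traffic flow model}
This paper concerns the conservation law
\begin{align}
&\partial_t\rho+\partial_x(\rho\, v(q))=0,\qquad x\in\R,\ t>0,\label{eq:model}\\
&\text{where}\qquad q(t,x)=\int_0^\infty\rho(t-\gamma s,x+s)\,w(s)\,ds,\label{eq:q}
\end{align}
introduced in \cite{DHSS}. The unknown $\rho\in[0,1]$ is the density of vehicles. Drivers choose their speed from a weighted average of the density ahead, and a report sent from distance $s$ arrives with delay $\gamma s$. We allow $\gamma=0$, which gives the nonlocal-in-space model of \cite{BG}. The solution is prescribed for $t\le0$ by a Borel function $\rho_-$, and we write $\rho_0=\rho_-(0,\cdot)$ and $q_0=q(0,\cdot)$. If $w$ is replaced by $w_\ep(s)=\ep^{-1}w(s/\ep)$, the formal limit as $\ep\to0$ is the Lighthill-Whitham-Richards (LWR) model \cite{LW,Ri}
\begin{equation}\label{eq:LWR}
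\partial_t\rho+\partial_xf(\rho)=0,\qquad f(\rho)\doteq\rho v(\rho).
\end{equation}

\subsection{Background and motivation}
Much of the work on these models addresses the limit $\ep\to0$. For $\gamma=0$, convergence to the entropy solution is known through total variation bounds for exponential and convex kernels \cite{BS,CCMS}, and through compensated compactness for further classes \cite{CDH}. Keimer and Pflug \cite{KP26} recently obtained weak-$*$ convergence in great generality by passing to a Hamilton-Jacobi equation. For $\gamma>0$, convergence in $\LL^1_{\mathrm{loc}}$ was proved in \cite{DHSS} for exponential kernels, under a restriction on $v''$.

Convergence in an integral norm does not tell what the density looks like inside a shock, which is where the nonlocal and the local model differ most. Nor does it determine the shape of a solution for large times. Both questions lead to traveling waves. For $\gamma=0$, Ridder and Shen \cite{RS} proved existence and uniqueness of profiles. They also proved stability for a class of smooth data, under additional hypotheses on $v$ and $w$. This is the closest earlier work. For $\gamma>0$, existence, uniqueness and stability are posed as open problems in \cite[Section~6]{DHSS}, together with the conjecture that traveling waves are local attractors.

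The viscous equation $\rho_t+f(\rho)_x=\ep\rho_{xx}$ indicates what a complete answer should contain. Its shock profiles attract large perturbations \cite{IO,FS}. For a nonconvex flux, solutions with limits at $\pm\infty$ approach a pattern of shock profiles and rarefactions. This is Gelfand's problem, studied under nondegeneracy conditions in \cite{We,He}. The local structure of viscous approximations near singularities is analyzed in \cite{GX,BCS}. The scalar viscous theory relies on the comparison principle and the $\LL^1$ contraction for the density, and neither is available for \eqref{eq:model}-\eqref{eq:q}. Our goal is to establish all three types of results for the nonlocal model.

\subsection{Assumptions on the model}
Fix $I=[\rmin,\rmax]\subset(0,1]$, and set
\[
g(\rho)\doteq\rho(1+\gamma v(\rho)),\qquad \kappa\doteq\gamma\rmax\norm{v'}_\infty .
\]

\step{Assumption 1.} \textit{The velocity $v\in\mathbf C^2([0,1])$ is non-negative, and $v'<0$ on $(0,1]$.}

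\step{Assumption 2.} \textit{The kernel $w\ge0$ is absolutely continuous on $[0,\infty)$ and has integral one. It satisfies $w'<0$ a.e.\ on $\{w>0\}$, and $w(s+s_0)\le w(s)/2$ for some $s_0>0$ and all $s\ge0$. If $\gamma>0$, then in addition}
\begin{equation}\label{eq:beta}
w'\le-\beta w\qquad\text{\textit{for some }}\beta>\kappa\, w(0).
\end{equation}

These two assumptions are in force throughout. Integrating \eqref{eq:beta} gives $\kappa<1$. When $\rmax<1$, Assumption 2 holds for every kernel and every delay admitted in \cite{DHSS}. When $\gamma=0$, it holds for every absolutely continuous kernel of compact support with $w'<0$ on $\{w>0\}$.

By a \emph{solution} we mean a weak solution of \eqref{eq:model}-\eqref{eq:q} with values in $[0,1]$ whose data satisfy
\begin{equation}\label{eq:data}
\rho_-\in I,\qquad \rho_0(1+\gamma v(q_0))\in g(I).
\end{equation}
These are the bounds used in \cite{DHSS}. We take $t\mapsto\rho(t,\cdot)$ to be weakly continuous for $t\ge0$. Existence theorems are given in \cite{DHSS}, and in \cite{KP17} for $\gamma=0$. Our results apply to every solution, and need no bound on its total variation.

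Theorems \ref{thm:local} and \ref{thm:long} require one more condition, which holds if $f''\ne0$ a.e.

\step{Assumption 3.} \textit{For all $\sigma,j\in\R$, the set $\{r\in I: f(r)=\sigma r+j\}$ has measure zero.}

\subsection{Main results}
Let $\rho_l\ne\rho_r$ belong to $I$. A \emph{profile} from $\rho_l$ to $\rho_r$ is a measurable function $P:\R\to I$, with limits $\rho_l$ at $-\infty$ and $\rho_r$ at $+\infty$, such that $P(x-\sigma t)$ solves \eqref{eq:model}-\eqref{eq:q} on $\R^2$ for some $\sigma$. The speed is necessarily the Rankine-Hugoniot speed, and we write
\begin{equation}\label{eq:RH}
\sigma=\frac{f(\rho_r)-f(\rho_l)}{\rho_r-\rho_l},\qquad
j\doteq f(\rho_l)-\sigma\rho_l=\rho_l\rho_r\,\frac{v(\rho_l)-v(\rho_r)}{\rho_r-\rho_l}>0 .
\end{equation}

\begin{theorem}\label{thm:profile}
A profile from $\rho_l$ to $\rho_r$ exists if and only if
\begin{equation}\label{eq:Oleinik}
(\rho_r-\rho_l)\,(f(r)-\sigma r-j)>0\qquad\text{for all $r$ strictly between $\rho_l$ and $\rho_r$.}
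\end{equation}
It is $\mathbf C^1$, strictly monotone, and unique up to translation. Moreover, $P-\rho_r$ is integrable at $+\infty$ if and only if $f'(\rho_r)\ne\sigma$, and likewise for $P-\rho_l$ at $-\infty$.
\end{theorem}

The second result proves the conjecture of \cite{DHSS}, away from vacuum, in a global form.

\begin{theorem}\label{thm:stab}
Let $P$ be a profile, and let $\rho$ be a solution such that
\begin{equation}\label{eq:pert}
\rho_0-P\in\LL^1(\R),\qquad \sup_{t\le0}\frac{\norm{\rho_-(t,\cdot)-\rho_0}_1}{1+|t|}<\infty .
\end{equation}
Put $x_*=(\rho_l-\rho_r)^{-1}\int_\R(\rho_0-P)\,dx$ and $\bar\rho(t,x)=P(x-\sigma t-x_*)$. Then
\[
\norm{(\rho-\bar\rho)(t,\cdot)}_\infty+\sup_x\Big|\int_{-\infty}^x(\rho-\bar\rho)(t,x')\,dx'\Big|\to0\qquad\text{as }t\to\infty .
\]
If in addition $f'(\rho_l)\neq\sigma$, $f'(\rho_r)\ne\sigma$ and \eqref{eq:beta} holds, then $\norm{(\rho-\bar\rho)(t,\cdot)}_1\to0$.
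\end{theorem}

The perturbation may be discontinuous, and it may leave the interval between the end states. The second condition in \eqref{eq:pert} is automatic for the Cauchy problem of \cite{DHSS}, where $\rho_-(t,x)=\rho_0(x)$.

We turn to the local limit. Let $\rho$ be an entropy solution of \eqref{eq:LWR}, let $t_0>0$, and consider the functions $\rho(t_0+rt,x_0+rx)$ as $r\to0$. If they converge in $\LL^1_{\mathrm{loc}}(\R^2)$ to a constant $k$, we call $(t_0,x_0)$ a \emph{continuity point}. If they converge to a step with states $\rho_l\ne\rho_r$ across the line $x=\sigma t$, we call it a \emph{jump point}. When $\rho_0$ has bounded variation, or when $f''<0$, the solution is locally BV. All other points then form a set of one-dimensional Hausdorff measure zero \cite{AFP}.

The chord of a jump may touch the graph of $f$ at intermediate states. Removing these states from the interval between $\rho_l$ and $\rho_r$ leaves at most countably many open intervals. Denote their endpoints by $a_i,b_i$, ordered like $\rho_l,\rho_r$. We call $(a_i,b_i)$ the \emph{elementary shocks} of the jump. Each satisfies \eqref{eq:Oleinik}, and so has a profile $P_i$.

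\begin{theorem}\label{thm:local}
Suppose that Assumption 3 holds. Let $\ep_n\to0$, and let $\rho^n$ be solutions with kernels $w_{\ep_n}$ whose initial densities converge weakly-$*$ to $\rho_0$. Let $\rho$ be the entropy solution of \eqref{eq:LWR} with initial density $\rho_0$.
\begin{enumerate}
\item[(i)] If $(t_0,x_0)$ is a continuity point with value $k$, then
\[
\lim_{r\to0}\limsup_{n\to\infty}\ \sup_{|t-t_0|<r}\ \esssup_{|x-x_0|<r}|\rho^n(t,x)-k|=0 .
\]
\item[(ii)] If $(t_0,x_0)$ is a jump point, there are functions $c_i^n(t)$ with $c^n_i(t_0)\to x_0$ such that
\[
\lim_{r\to0}\limsup_{n\to\infty}\ \sup_{|t-t_0|<r}\ \esssup_{|x-x_0|<r}
\Big|\rho^n(t,x)-\rho_l-\sum_i\Big[P_i\Big(\frac{x-c_i^n(t)}{\ep_n}\Big)-a_i\Big]\Big|=0 .
\]
\end{enumerate}
\end{theorem}

The data need not be well prepared, and the entropy solution need not be piecewise smooth.

The last result answers Gelfand's question for the nonlocal model. Given any $\rho_l,\rho_r\in I$, let $\rho^R(x/t)$ be the entropy solution of the Riemann problem for \eqref{eq:LWR}. List the elementary shocks $(a_i,b_i)$ of all its jumps, with speeds $\sigma_i$ and profiles $P_i$. The rarefaction part of $\rho^R$ is the continuous function
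$\rho^c(\xi)\doteq\rho^R(\xi)-\sum_i(b_i-a_i)\mathbf 1_{\{\xi>\sigma_i\}}$.

\begin{theorem}\label{thm:long}
Suppose that Assumption 3 holds, and let $\rho$ be a solution with
\[
\frac1L\int_{-L}^0\rho_0\,dx\to\rho_l,\qquad\frac1L\int_0^L\rho_0\,dx\to\rho_r\qquad\text{as }L\to\infty .
\]
Then there are functions $c_i(t)=\sigma_it+o(t)$ such that, for every $\Lambda>0$,
\begin{equation}\label{eq:long}
\esssup_{|x|\le\Lambda t}\Big|\rho(t,x)-\rho^c(x/t)-\sum_i\big[P_i(x-c_i(t))-a_i\big]\Big|\to0\qquad\text{as }t\to\infty .
\end{equation}
The supremum may be taken over all of $\R$ if the averages of $\rho_0$ over intervals of length $L$ converge uniformly with respect to the position of the interval in each half-line.
\end{theorem}

The last condition covers all data with limits at $\pm\infty$, and their periodic perturbations. If $f$ is strictly concave, the limit pattern is one traveling wave for $\rho_l<\rho_r$ and one rarefaction wave for $\rho_l>\rho_r$. To our knowledge, Theorems \ref{thm:stab}-\ref{thm:long} are new also for $\gamma=0$.

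As in \cite{KP26}, we work with the vehicle count $N$, a primitive of $\rho$. We first show that $N$ obeys a comparison principle in spite of the delay. Two auxiliary functions then turn information on $N$ into pointwise information on its gradient. The first stays small where $N$ is nearly affine, yet decreases at a fixed rate along any spike of the density. Hence spikes cannot persist. The second is the scaling derivative $N-xN_x-tN_t$. It nearly solves the linearized equation, and its smallness forces the flux through a shock layer to be constant.

\subsection{Organization of the paper}
Section~\ref{sec:comp} contains the comparison principle. The profiles are classified in Section~\ref{sec:profile} (Theorem~\ref{thm:profile}), and their global stability is proved in Section~\ref{sec:stab} (Theorem~\ref{thm:stab}). Section~\ref{sec:local} treats the local limit (Theorem~\ref{thm:local}), from which Section~\ref{sec:long} derives the long time behavior (Theorem~\ref{thm:long}).

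\section{A comparison principle for the vehicle count}\label{sec:comp}

\subsection{Notation and uniform bounds}
We use the derivative $\partial_y\doteq\partial_x-\gamma\partial_t$ and the variable $z\doteq\rho(1+\gamma v(q))$ of \cite{DHSS}. In the coordinates $(\tau,y)=(t+\gamma x,x)$, the partial derivatives are $\partial_\tau=\partial_t$ and $\partial_y$. The lines $\tau=\mathrm{const}$ are called \emph{rays}. Write
\[
\varphi^s(t,x)\doteq\varphi(t-\gamma s,x+s),\qquad w\star\varphi\doteq\int_0^\infty w(s)\varphi^s\,ds,
\]
\[
\mu\doteq-w',\qquad h\doteq\frac1{1+\gamma v},\qquad V\doteq vh .
\]
Then $h$ is nondecreasing, $1-\gamma V=h$, $g(k)h(k)=k$ and $gV=f$. On $I$ we have $V'<0$ and $g'=1+\gamma f'>0$. Both $w$ and $\mu$ have a finite exponential moment. The model becomes
\begin{equation}\label{eq:z}
\partial_tz+\partial_y(V(q)z)=0,\qquad \partial_yq=\mu\star\rho-w(0)\rho .
\end{equation}

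The coefficient $V(q)$ is Lipschitz in $y$. The characteristics $dy/d\tau=V(q)$ therefore define a bi-Lipschitz flow. Along it $dt/d\tau=h(q)$, which is bounded away from zero, and
\begin{equation}\label{eq:char}
dz/d\tau=-zV'(q)\,\partial_yq .
\end{equation}
In particular $z$ has a strong trace at $t=0$. This trace equals $\rho_0(1+\gamma v(q_0))$, because $\rho(t,\cdot)\rightharpoonup\rho_0$ and, for $\gamma>0$, $q(t,x)=q_0(x+t/\gamma)+O(t)$.

For $k\in I$ set
\[
u\doteq z-g(k),\qquad B(q)\doteq g(k)\frac{V(k)-V(q)}{q-k}=kh(q)\frac{v(k)-v(q)}{q-k}.
\]
Then $0\le\gamma B\le\kappa$, and a direct computation gives
\begin{align}
\rho-k&=h(q)u+\gamma B(q)\,w\star(\rho-k),\label{eq:id1}\\
\partial_yq&=\int_0^\infty\big[\mu(s)-\gamma B(q)w(0)w(s)\big](\rho^s-k)\,ds-w(0)h(q)u .\label{eq:id2}
\end{align}
The bracket is non-negative by Assumption 2. We first recover the bounds of \cite{DHSS}.

\begin{lemma}
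Every solution satisfies $\rho\in I$ and $z\in g(I)$ for $t>0$.
\end{lemma}
\begin{proof}
Take $k=\rmax$, and let $M(t)$ be the essential supremum of $u^+$ on $(0,t)\times\R$. By \eqref{eq:data} and \eqref{eq:id1}, $\rho-k\le M(t)/(1-\kappa)$ up to time $t$. By \eqref{eq:char} and \eqref{eq:id2}, $du/d\tau\le CM$ wherever $u>0$. Gr\"onwall's inequality gives $M=0$. The lower bounds follow in the same way with $k=\rmin$.
\end{proof}

\subsection{Reformulation as a nonlocal Hamilton-Jacobi equation}
Let $\cX$ be the convex set of Lipschitz functions $\psi$ on $\R^2$ with $\partial_y\psi\in g(I)$. For $\psi\in\cX$, consider on each ray the equation
\begin{equation}\label{eq:fix}
q=w\star\big(h(q)\,\partial_y\psi\big).
\end{equation}
For $q\in I$ we have $h(q)\partial_y\psi\in I$ and $0\le h'(q)\partial_y\psi\le\kappa$. By contraction, \eqref{eq:fix} has a unique $I$-valued solution, which we denote by $\cQ[\psi]$.

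\begin{lemma}\label{lem:K}
There are an interval $S=(0,s_*)$, with $0<s_*\le\infty$, and functions $K_-\le K_+$ that are positive a.e.\ on $S$, vanish outside $S$, and have a finite exponential moment, for which the following holds. Call $K(t,x,s)$ admissible if $K_-(s)\le K(t,x,s)\le K_+(s)$.
\begin{enumerate}
\item[(i)] For $\psi_0,\psi_1\in\cX$ and $\varphi=\psi_1-\psi_0$, there is an admissible $K$ with
\[
\cQ[\psi_1]-\cQ[\psi_0]=\int_0^\infty K\,(\varphi^s-\varphi)\,ds\qquad\text{at every point.}
\]
\item[(ii)] For $\psi\in\cX$, the function $\cQ[\psi]$ is Lipschitz. There is a single admissible $K$ such that, for both $\partial=\partial_t$ and $\partial=\partial_y$,
\[
\partial\cQ[\psi]=\int_0^\infty K\,\big((\partial\psi)^s-\partial\psi\big)\,ds\qquad\text{a.e.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\cQ[\psi]$, and evaluate $h,h'$ at $q$. After an integration by parts, the linearization of \eqref{eq:fix} in a direction $\varphi$ reads
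\begin{equation}\label{eq:lin}
\dot q=\mu\star(h\varphi)-w(0)h\varphi+w\star\big(h'\,(\dot q\,\partial_y\psi-\varphi\,\partial_yq)\big).
\end{equation}
We solve it for measurable $\varphi$ and $\dot q$ of at most linear growth. Put $r=\dot q+w(0)h\varphi$ and
\[
A\doteq\partial_yq+w(0)h\,\partial_y\psi=\mu\star(h\,\partial_y\psi)\in[0,w(0)\rmax].
\]
Then \eqref{eq:lin} becomes
\[
r=\int_0^\infty\big[\mu(s)h^s-w(s)(h'A)^s\big]\varphi^s\,ds+w\star(r\,h'\partial_y\psi).
\]
Since $0\le h'A\le\kappa w(0)h$, Assumption 2 places the bracket between $c_1\mu(s)$ and $\mu(s)$ for some $c_1>0$. Also $c_2\le h'\partial_y\psi\le\kappa$, where $c_2\geq 0$, and $c_2>0$ if $\gamma>0$. The Neumann series gives $r=\int K\varphi^s\,ds$, with
\[
K_-\doteq c_1\sum_{m\ge0}(c_2w)^{*m}*\mu\ \le\ K\ \le\ K_+\doteq\sum_{m\ge0}(\kappa w)^{*m}*\mu .
\]
The series converges with the weight $e^{as}$ for small $a>0$, because $\kappa<1$. We have $S=(0,\infty)$ if $\gamma>0$, and $S=\{s>0:w(s)>0\}$ if $\gamma=0$. The pair $\varphi=1$, $\dot q=0$ solves \eqref{eq:lin}, so $\int K\,ds=w(0)h$. Therefore
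\[
\dot q=\int_0^\infty K\,(\varphi^s-\varphi)\,ds .
\]

Applying this to $\psi=\psi_0+\theta\varphi$ and integrating over $\theta\in[0,1]$ proves (i). Comparing $\psi$ with its translates shows that $\cQ[\psi]$ is Lipschitz. Finally, the pairs $(\varphi,\dot q)=(\partial\psi,\partial q)$ solve \eqref{eq:lin}. For $\partial_y$ this is immediate. For $\partial_t$ it follows from the identity
$\partial_t(h\,\partial_y\psi)=\partial_y(h\,\partial_t\psi)+\partial_th\,\partial_y\psi-\partial_yh\,\partial_t\psi$,
valid for Lipschitz functions.
\end{proof}

The function $N_k\doteq kx-f(k)t=g(k)y-f(k)\tau$ has $\cQ[N_k]=k$. Thus, for $\psi\in\cX$ and $k\in I$,
\begin{equation}\label{eq:affine}
\cQ[\psi]-k=\int_0^\infty K\,\big(\psi^s-\psi-g(k)s\big)\,ds
\end{equation}
with an admissible $K$.

Given a solution, define its \emph{vehicle count} $N$ for $t\ge0$, up to a constant, by $\partial_xN=\rho$ and $\partial_tN=-\rho v(q)$. Then $\partial_yN=z$, and $N$ is constant along every characteristic. Extend $N$ to an element of $\cX$. When $\gamma>0$, do this by giving it slope $g(\rmin)$ along the rays in $t<0$, and extend $z$ accordingly. Put $\tq\doteq\cQ[N]$.

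If $\gamma=0$, then $\tq=q$. Otherwise, on almost every ray,
\[
|q-\tq|\le\kappa\int_0^{t/\gamma}w\,|q-\tq|^s\,ds+\int_{t/\gamma}^\infty w\,ds .
\]
Iterating this inequality and using \eqref{eq:z}, we obtain
\begin{equation}\label{eq:past}
|q-\tq|+|\partial_y(q-\tq)|\le Ce^{-\nu t},\qquad t>0 .
\end{equation}
The constants $C,\nu>0$ depend only on $\gamma,v,w,I$. They may change from line to line.

\subsection{The maximum principle}
We consider linear operators
\begin{equation}\label{eq:L}
\cL\varphi=\partial_t\varphi+U\partial_y\varphi-c\int_0^{t/\gamma}K\,(\varphi^s-\varphi)\,ds .
\end{equation}
Here $K$ is admissible, $c(t,x)$ lies between two positive constants, and $U$ is either $V(q)$ or $V(\cQ[\psi])$ for some $\psi\in\cX$. We read $t/\gamma=\infty$ if $\gamma=0$. The first two terms are understood as the derivative along the characteristics of $U$.

\begin{lemma}\label{lem:max}
Let $\varphi$ be bounded above on $(0,t_1)\times\R$ and Lipschitz along almost every characteristic. Suppose that $\varphi\le0$ for $0<t<t_0$, where $t_0>0$, and that $\cL\varphi\le e(t)$ a.e.\ on $\{\varphi>0\}$, where $e\ge0$. Then $\varphi\le(1+\gamma v(0))\int_{t_0}^{t_1}e\,dt$.
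\end{lemma}
\begin{proof}
Let $m(t)=(1+\gamma v(0))\int_{t_0}^{\max\{t,t_0\}}e$. This function is nondecreasing, so $\cL m\ge e$ for $t>t_0$. Subtracting it, we may assume $e=0$. Let $M(t)$ be the essential supremum of $\varphi^+$ on $(0,t)\times\R$. Along characteristics, $d\varphi/d\tau\le CM$ wherever $\varphi>0$. Hence $M=0$ by Gr\"onwall's inequality.
\end{proof}

For $\psi\in\cX$, define the residual $\mathcal E[\psi]\doteq\partial_t\psi+V(\cQ[\psi])\partial_y\psi$. With $U=V(\cQ[\psi])$ we have
\[
(\partial_t+U\partial_y)(N-\psi)=z\,(U-V(q))-\mathcal E[\psi].
\]
By \eqref{eq:past} and Lemma \ref{lem:K}(i), there is an operator of the form \eqref{eq:L}, with this $U$, such that
\begin{equation}\label{eq:diff}
\cL(N-\psi)=-\mathcal E[\psi]+O(e^{-\nu t}).
\end{equation}
Lemma \ref{lem:max} now yields the comparison principle.

\begin{proposition}\label{prop:comp}
Let $\psi\in\cX$ and $t_0>0$. If $\mathcal E[\psi]\ge0$ and $N\le\psi$ for $0\le t\le t_0$, then $N\le\psi+Ce^{-\nu t_0}$ for all $t\ge0$. If $\mathcal E[\psi]\le0$ and $N\ge\psi$ for $0\le t\le t_0$, then $N\ge\psi-Ce^{-\nu t_0}$ for all $t\ge0$.
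\end{proposition}

\section{Existence and uniqueness of traveling waves}\label{sec:profile}

\subsection{The profile equation}
A traveling wave $P(\xi)$, with $\xi=x-\sigma t$, satisfies
\begin{equation}\label{eq:prof}
P=F(Q),\qquad Q(\xi)=\int_0^\infty w(s)P(\xi+(1+\gamma\sigma)s)\,ds,\qquad F(q)\doteq\frac{j}{v(q)-\sigma}.
\end{equation}
Here $j>0$ by \eqref{eq:RH}, and $1+\gamma\sigma>0$ because it is a difference quotient of $g$. On $\{v>\sigma\}$, the function $F$ is increasing and $q-F(q)$ has the sign of $f(q)-\sigma q-j$.

A dilation removes the factor $1+\gamma\sigma$. In this section we therefore write $Q=w\star P$, where $w\star P(\xi)=\int w(s)P(\xi+s)\,ds$. Equation \eqref{eq:prof} is then of Volterra type, so a solution is determined by its restriction to any right half-line. Every $I$-valued solution is $\mathbf C^1$ and satisfies
\begin{equation}\label{eq:harm}
p'(\xi)=c(\xi)\int_0^\infty\mu(s)\,\big(p(\xi+s)-p(\xi)\big)\,ds
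\end{equation}
with $p=P$ and $c=F'(Q)$.

\begin{lemma}\label{lem:mono}
Let $c$ be continuous and lie between two positive constants. Then every bounded solution of \eqref{eq:harm} on $\R$, or on a right half-line, is monotone.
\end{lemma}
\begin{proof}
Let $m$ and $M$ be the lower and upper limits of $p$ at $+\infty$. Choose $\xi_n\to\infty$ with $p(\xi_n)\to M$. A subsequence of $p(\xi_n+\cdot)$ converges locally uniformly to a solution of an equation of the same type, with measurable $c$, that attains its maximum $M$ at $0$. At a maximum point the integral in \eqref{eq:harm} must vanish. The set of maximum points is thus closed, and contains a right neighborhood of each of its points. Hence $p(\xi_n+\cdot)\to M$ locally uniformly on $[0,\infty)$.

Suppose that $m<M$, and take $0<4\omega<M-m$. By the above, there are $a<b$ such that
\[
p\ge m-\omega\ \text{ on }[a,\infty),\qquad p\ge M-\omega\ \text{ on }\{a\}\cup[b,b+s_0],\qquad\min_{[a,b]}p\le m+\omega .
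\]
Let $\xi\in(a,b)$ be the last minimum point in $[a,b]$, and put $d=b-\xi$. In \eqref{eq:harm}, the integral over $s<d$ is positive. The integral over $s>d$ is at least
\[
(M-m-2\omega)\big(w(d)-w(d+s_0)\big)-2\omega\, w(d+s_0)\ge0 .
\]
This contradicts $p'(\xi)=0$. So $p$ has a limit $p_\infty$ at $+\infty$.

On any half-line $[a,\infty)$, the values of $p$ lie between $p(a)$ and $p_\infty$. Otherwise there would be a last point of global maximum or minimum in its interior, where \eqref{eq:harm} fails. This proves monotonicity.
\end{proof}

\begin{lemma}\label{lem:class}
An $I$-valued solution of \eqref{eq:prof} is either a constant root of $f(r)=\sigma r+j$, or a strictly monotone profile whose end states satisfy \eqref{eq:Oleinik}.
\end{lemma}
\begin{proof}
The solution is monotone by Lemma \ref{lem:mono}. If $P'(\xi)=0$, then \eqref{eq:harm} makes $P$ constant on a right neighborhood of $\xi$. It is then constant on $[\xi,\infty)$, and hence on $\R$. The limits at $\pm\infty$ are fixed points of $F$. If $P$ is strictly increasing, then $F(Q)=P<Q$, and $Q$ takes every value between the limits. This is \eqref{eq:Oleinik}. The decreasing case is the same.
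\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}
Necessity and monotonicity are contained in Lemma \ref{lem:class}. The rest takes three steps. We assume $\rho_l<\rho_r$; in the other case the inequalities are reversed.

\step{Step 1 (Existence).}
For small $\delta>0$, consider the map that sends $P$ to the function equal to $F(w\star P)$ for $\xi<0$ and to $\rho_r-\delta$ for $\xi\ge0$. It preserves order. By \eqref{eq:Oleinik}, it also preserves the class of nondecreasing functions with values in $[\rho_l,\rho_r-\delta]$. The iterates of the constant $\rho_r-\delta$ therefore decrease to a fixed point $P_\delta$. Its limit at $-\infty$ is a fixed point of $F$, and so equals $\rho_l$.

Translate $P_\delta$ so that $w\star P_\delta(0)=(\rho_l+\rho_r)/2$. As $\delta\to0$, we have $P_\delta-F(w\star P_\delta)\to0$ uniformly. Helly's theorem gives a solution of \eqref{eq:prof} with values in $[\rho_l,\rho_r]$ and with $Q(0)=(\rho_l+\rho_r)/2$. By Lemma \ref{lem:class} it is a profile from $\rho_l$ to $\rho_r$.

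\step{Step 2 (Uniqueness).}
Translate two profiles so that their difference $u$ vanishes at $0$. Then $u=c\cdot(w\star u)$, where $c>0$ is a difference quotient of $F$ that tends to $c_\infty=F'(\rho_r)$ at $+\infty$. Suppose that $u\not\equiv0$, so that $u$ does not vanish on any right half-line. Since $u\to0$, there are $\xi_n\to\infty$ with $|u(\xi_n)|=\max_{\xi\ge\xi_n}|u|$.

A subsequence of $u_n=u(\xi_n+\cdot)/u(\xi_n)$ converges locally uniformly on $[0,\infty)$ to a function $u_\infty$ with
\[
u_\infty=c_\infty\,w\star u_\infty,\qquad |u_\infty|\le1=u_\infty(0).
\]
This function solves \eqref{eq:harm}, so it is nonincreasing. If $c_\infty=1$, it must be constant. If $c_\infty\ne1$, its limit at $+\infty$ is zero. In both cases $u_\infty\ge0$.

Let $U_n(s)=\int_0^su_n$, and fix $s_1\in(0,1)$ with $u_\infty>1/2$ on $[0,s_1]$. For any $L>1$ and all large $n$, we have $U_n\ge0$ on $[0,s_1]$ and $U_n(s)\ge s_1/4-(s-L)^+$ for $s\ge s_1$. Hence, for every $d\ge0$,
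\[
\int_0^\infty w(d+s)u_n(s)\,ds=\int_0^\infty\mu(d+s)U_n(s)\,ds\ge\frac{s_1}4w(d+s_1)-\int_L^\infty w(d+s)\,ds .
\]
By Assumption 2, a large $L$ makes the right side non-negative for all $d$. On $(-\infty,0]$, the function $u_n$ thus solves a linear Volterra equation with non-negative kernel and non-negative forcing, and so $u_n\ge0$ there.

It follows that $u$ does not change sign on $\R$. But then $u(0)=0$ and $u=c\cdot(w\star u)$ force $u=0$ on $[0,\infty)$, a contradiction.

\step{Step 3 (Tails).}
Put $e=\rho_r-P$. We have
\[
\int_\xi^\infty(Q-P)=\int_0^\infty w(s)\int_\xi^{\xi+s}e\ ds<\infty,\qquad Q-P=F^{-1}(P)-P .
\]
Note that $F'(\rho_r)=1$ exactly when $f'(\rho_r)=\sigma$. If $F'(\rho_r)\ne1$, then $Q-P$ is comparable to $e$ near $+\infty$, so $e$ is integrable.

If $F'(\rho_r)=1$, then $Q-P\le Ce^2$. Also $|e'|\le Ce$ by \eqref{eq:harm}, so the displayed integral is at least $e(\xi)/C$. Thus $e(\xi)\le Ce(\xi)\int_\xi^\infty e$ for all $\xi$, and $e$ is not integrable.

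At $-\infty$ use $e=P-\rho_l$. The lower bound on the integral then follows from monotonicity. \qed

\section{Global stability of traveling waves}\label{sec:stab}

We prove Theorem \ref{thm:stab} in five steps. After a translation, $x_*=0$. We assume that $P$ is increasing; for a decreasing profile, upper and lower bounds are exchanged. Bars denote quantities associated with $\bar\rho$, and $\xi=x-\sigma t$.

The wave has the vehicle count $\bar N=\int_0^\xi P-jt$. Since $\bar z=(1+\gamma\sigma)P+\gamma j$ lies between $g(\rho_l)$ and $g(\rho_r)$, we have $\bar N\in\cX$, $\cQ[\bar N]=\bar q$ and $\mathcal E[\bar N]=0$. Normalize $N$ so that $\varphi\doteq N-\bar N$ satisfies $\varphi(0,\pm\infty)=0$.

\step{Step 1 (Bounded times).}
Let $\eta=|\rho-\bar\rho|$. As in \eqref{eq:id1}, $\eta\le|z-\bar z|+\kappa\,w\star\eta$. Subtracting the two equations \eqref{eq:z} and using that $\bar z$ is Lipschitz, we find
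\[
\partial_t\big(h(q)|z-\bar z|\big)+\partial_x\big(V(q)|z-\bar z|\big)\le\big|\partial_y\big[\bar z\,(V(q)-V(\bar q))\big]\big|\le C\big(\eta+(w+\mu)\star\eta\big).
\]
By \eqref{eq:pert}, $\norm{\eta(t,\cdot)}_1\le C(1+|t|)$ for $t\le0$. Integrate against $e^{-\alpha|x|}$, apply Gr\"onwall's inequality, and let $\alpha\to0$. This shows that $\norm{\eta(t,\cdot)}_1$ is bounded on each interval $[0,t_0]$.

Thus $\partial_t\varphi$ is integrable on $[0,t_0]\times\R$. Since $\varphi$ is Lipschitz,
\begin{equation}\label{eq:slab}
\sup_{0\le t\le t_0}|\varphi(t,x)|\to0\qquad\text{as }|x|\to\infty .
\end{equation}
Proposition \ref{prop:comp} then gives a bound $|\varphi|\le M$ for all $t\ge0$.

\step{Step 2 (Far field).}
We claim that
\begin{equation}\label{eq:far}
\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{|\xi|\ge R}|\varphi|=0 .
\end{equation}
Consider $\xi\to+\infty$ and put $k=\rho_r$. Fix $\delta>0$, and choose $t_0$ so that the error in Proposition~\ref{prop:comp} is less than $\delta$. For every $d\in\R$, the function
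\[
\bar N(t,x+d)-kd=\bar N+\theta_d(\xi),\qquad\theta_d(\xi)\doteq\int_\xi^{\xi+d}(P-k),
\]
has zero residual, and $\theta_d(+\infty)=0$.

For $d<0$ we have $\theta_d>0$. As $d\to-\infty$, $\theta_d\to\infty$ uniformly on left half-lines. By \eqref{eq:slab}, we can choose $d$ with $\varphi\le\theta_d+\delta$ for $t\le t_0$. Hence $\varphi\le\theta_d+2\delta$ for all $t$, which is the upper bound in \eqref{eq:far}. If $k-P$ is not integrable at $+\infty$, the lower bound follows in the same way by letting $d\to+\infty$.

Otherwise $f'(k)<\sigma$, by Theorem \ref{thm:profile} and \eqref{eq:Oleinik}. After adding a constant to $N_k$, we have
\[
\bar N-N_k=\int_\xi^\infty(k-P)\ge0 ,
\]
and it suffices to bound $N-N_k$ from below. If $k=\rmax$, this function is nonincreasing in $x$ and vanishes at $+\infty$, so it is non-negative. If $k<\rmax$, pick $\sigma'\in(f'(k),\sigma)$ and set
\[
\psi=N_k-\delta-\theta(x-\sigma't),\qquad\theta(\zeta)=\frac{2M}{1+e^{(\zeta-a)/L}} .
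\]
For large $L$, $\psi\in\cX$. Formula \eqref{eq:affine}, applied at each point with the state $g^{-1}(\partial_y\psi)$, gives $\cQ[\psi]=g^{-1}(\partial_y\psi)+O(|\theta'|/L)$. Since $|\theta'|\le M/L$, it follows that
\[
\mathcal E[\psi]=|\theta'|\Big(\frac{f'(k)-\sigma'}{g'(k)}+O(1/L)\Big)\le0
\]
for large $L$. For large $a$, \eqref{eq:slab} gives $N\ge\psi$ for $t\le t_0$. So $N\ge\psi-\delta$ for all $t$. As $t\to\infty$, $\theta(x-\sigma't)\to0$ uniformly in $\xi\ge0$, and the lower bound follows.

At $-\infty$ use $k=\rho_l$, reverse the sign of $d$, take $\sigma'\in(\sigma,f'(k))$, and reflect $\theta$.

\step{Step 3 (Convergence of the vehicle count).}
Suppose that $m\doteq\limsup_{t\to\infty}\sup_x\varphi>0$. By \eqref{eq:far}, there is $R$ with $m-\varphi\ge m/2$ for $|\xi|\ge R$ and large $t$. Also $m-\varphi\ge-o(1)$ uniformly in $x$ as $t\to\infty$. By \eqref{eq:diff}, along the characteristics of $V(\bar q)$,
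\[
\frac{d}{d\tau}(m-\varphi)\ge-C(m-\varphi)-o(1).
\]
These curves satisfy $d\xi/dt=v(Q)-\sigma=j/P\ge j$, so they cross the strip $|\xi|\le R$ in bounded time. Therefore $m-\varphi\ge c_Rm-o(1)$ for all $x$, with $c_R>0$. This contradicts the definition of $m$. The same argument applies to $-\varphi$. Hence $\norm{\varphi(t,\cdot)}_\infty\to0$.

\step{Step 4 (Uniform convergence of the density).}
Lemma \ref{lem:K}(i) and \eqref{eq:past} give $q-\bar q\to0$ uniformly in $x$. Write
\[
\rho-\bar\rho=h(\bar q)\,\partial_y\varphi+z\,(h(q)-h(\bar q)).
\]
Approximating $\mu$ in $\LL^1$ by test functions and integrating by parts, we get $\mu\star(\rho-\bar\rho)\to0$ uniformly.

By \eqref{eq:char}, along the characteristics of $V(q)$,
\[
\frac{d}{d\tau}\frac1z=V'(q)\Big(\frac{\mu\star\rho}{z}-w(0)h(q)\Big).
\]
The Lipschitz function $1/\bar z$ solves the same linear equation up to an error $o(1)$. The coefficient $V'(q)\,\mu\star\rho$ is bounded above by a negative constant. Thus $z-\bar z\to0$ uniformly. The same then holds for $\rho-\bar\rho$ and for $\partial_y(q-\bar q)$.

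\step{Step 5 (Convergence in $\LL^1$).}
Assume \eqref{eq:beta} and $f'(\rho_r)<\sigma<f'(\rho_l)$. As in \cite{FS}, the task is to remove the mass that lies beyond the end states. Let $k=\rho_r$ and $u=z-g(k)$, and fix a small $\delta>0$. By Step 4, there are $R$ and $t_1$ such that, for $t\ge t_1$,
\[
|q-k|+|\partial_yq|\le\delta\ \text{ if }\xi\ge R,\qquad\rho<k\text{ and }u<0\ \text{ if }\xi\le R+1 .
\]
With a cutoff in $\xi$, choose $\hat q$ equal to $q$ for $\xi\ge R+1$ and satisfying $|\hat q-k|+|\partial_y\hat q|\le C\delta$ everywhere. In this step $h,v,V,B$ are evaluated at $\hat q$. Define $p$ by
\[
p=(\rho-k)^+\ \text{ for }t<t_1,\qquad p=hu^++\gamma B\,w\star p\ \text{ for }t\ge t_1 .
\]
The Neumann series and \eqref{eq:id1} show that $p\ge(\rho-k)^+$. By Step 1, $\norm{p(t,\cdot)}_1$ is locally bounded in $t$.

On $\{u>0\}$, equations \eqref{eq:z} and \eqref{eq:id2} give
\[
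\partial_tu+\partial_y(Vu)=\partial_y\big(B\,(q-k)\big)=\int_0^\infty\big[w\,\partial_yB+B(\mu-\gamma Bw(0)w)\big](\rho^s-k)\,ds-w(0)Bhu .
\]
For small $\delta$ the bracket is non-negative everywhere, by \eqref{eq:beta}. On the right side, replace $\rho-k$ by $p$ and $u$ by $u^+$. The result is $\partial_y(B\,w\star p)$. It dominates the right side on $\{u>0\}$, and it is non-negative on $\{u\le0\}$. Hence
\[
\partial_tu^++\partial_y(Vu^+-B\,w\star p)\le0 .
\]
In the original coordinates this reads
\begin{equation}\label{eq:kato}
\partial_tp+\partial_x\big(vp-(B/h)\,w\star p\big)\le0,\qquad t>t_1,
\end{equation}
where $v=v(k)+O(\delta)$ and $B/h=-kv'(k)+O(\delta)$.

Take $\sigma'\in(f'(k),\sigma)$ and $\chi=(1+e^{-(x-\sigma't-a)/L})^{-1}$. For $t_2>t_1$ set
\[
m=\esssup_{t_1<t<t_2}\int\chi p\,dx,\qquad\mathcal J(t)=\int_{t_1}^t\!\!\int\chi_xp\,dx\,dt' .
\]
We have $0<\chi_x\le\chi/L$, and a shift by $s$ along a ray changes $\chi_x$ by a factor of at most $e^{Cs/L}$. A change of variables therefore gives, for $t\le t_2$ and large $L$,
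\[
\Big|\int_{t_1}^t\!\!\int\chi_x\,w\star p\,dx\,dt'-\mathcal J(t)\Big|\le\frac CL\big(\mathcal J(t)+m\big)+r(a).
\]
The term $r(a)$ collects the values of $p$ before time $t_1$. It is independent of $t_2$, and it tends to zero as $a\to\infty$ by Step 1 and dominated convergence. Testing \eqref{eq:kato} with $\chi$, we obtain for a.e.\ $t\in(t_1,t_2)$
\[
\int\chi p(t)\,dx\le\int\chi p(t_1)\,dx+\Big(f'(k)-\sigma'+C\delta+\frac CL\Big)\mathcal J(t)+\frac{Cm}L+Cr(a).
\]
For small $\delta$ and large $L$, this implies $m\le2\int\chi p(t_1)\,dx+Cr(a)$. The bound is independent of $t_2$ and tends to zero as $a\to\infty$. For fixed $a$, $\chi\to1$ uniformly on $\xi\ge0$ as $t\to\infty$. Consequently $\int_{\xi>0}(\rho-\rho_r)^+\,dx\to0$.

Now, for any $R'>0$,
\[
\int_{\xi>R'}|\rho-\bar\rho|\,dx\le2\int_{\xi>0}(\rho-\rho_r)^+\,dx+2\int_{R'}^\infty(\rho_r-P)\,d\xi+\norm{\varphi(t,\cdot)}_\infty .
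\]
By Theorem \ref{thm:profile} and Step 3, the right side is small for large $R'$ and $t$. The region $\xi<-R'$ is treated in the same way, with $k=\rho_l$, negative parts, $\sigma'\in(\sigma,f'(k))$, the weight $1-\chi$, and $a\to-\infty$. On $|\xi|\le R'$ we use Step 4. \qed

\section{Uniform local limit and shock layers}\label{sec:local}

\subsection{Convergence of the vehicle count}
We begin with the weak form of the limit. For $\gamma=0$ this is due to \cite{KP26}. The proof is the standard one for monotone approximations \cite{BaS}.

We use a known fact. For Lipschitz initial data, the equation $\partial_tN+f(\partial_xN)=0$ has a unique Lipschitz viscosity solution, and $\partial_xN$ is the entropy solution of \eqref{eq:LWR}. See \cite{KR}; merely bounded densities follow by approximation and finite propagation speed.

\begin{lemma}\label{lem:weak}
In the setting of Theorem \ref{thm:local}, the vehicle counts $N^n$, normalized by $N^n(0,0)=0$, converge locally uniformly to a function $N$ with $\partial_xN=\rho$ and $\partial_tN=-f(\rho)$.
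\end{lemma}
\begin{proof}
The $N^n$ are uniformly Lipschitz. Let $N$ be a subsequential limit, and suppose that $N-\psi$ has a strict local maximum at a point with $t>0$, where $\psi$ is smooth. Then $N^n-\psi$ has maxima over a fixed neighborhood at points converging to that point. At these points $\partial_x\psi\in I$, and $\partial_y\psi=g(k_n)$ for some $k_n\in I$.

The rescaled formula \eqref{eq:affine} gives $\tq^n\le k_n+o(1)$ there. Since $N^n$ is constant along characteristics, \eqref{eq:past} gives $\partial_t\psi+V(\tq^n)\partial_y\psi\le o(1)$. In the limit we obtain
\[
e\doteq\partial_t\psi+f(k)\le0,\qquad\text{where }g(k)=\partial_y\psi .
\]
The last relation says that $\partial_x\psi-k=\gamma e$. Hence $\partial_t\psi+f(\partial_x\psi)=e\,g'(k')\le0$ for some $k'\in I$. Minima are treated in the same way. So $N$ is the viscosity solution.
\end{proof}

\subsection{Equations for the gradient}
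We return to the unscaled kernel $w$. Given a solution, let $\cL$ now denote the operator \eqref{eq:L} with $U=V(q)$, $c=-zV'(\tq)$, and the kernel $K$ of Lemma \ref{lem:K}(ii) for $\psi=N$. Put $J\doteq zV(\tq)$, so that $J=\rho v(q)+O(e^{-\nu t})=-\partial_tN+O(e^{-\nu t})$.

By \eqref{eq:char} and \eqref{eq:past}, $dz/d\tau=c\,\partial_y\tq$ and $dJ/d\tau=-c\,\partial_t\tq$, up to errors $O(e^{-\nu t})$. Lemma~\ref{lem:K}(ii) then gives
\begin{equation}\label{eq:grad}
\cL z=O(e^{-\nu t}),\qquad\cL J=O(e^{-\nu t}).
\end{equation}
We measure the local oscillation of $z$ in two ways:
\[
\Gamma\doteq\int_0^\infty K_-\,(z^s-z)^2\,ds,\qquad
\Omega\doteq\int_0^\infty K_+\Big(s|z^s-z|+\int_0^s|z^r-z|\,dr\Big)ds .
\]
For every constant $z_*\in[0,g(\rmax)]$, \eqref{eq:grad} implies
\begin{equation}\label{eq:square}
\cL\big((z-z_*)^2\big)\le-c_*\Gamma+Ce^{-\nu t},\qquad c_*>0 .
\end{equation}
Moreover, $\Omega=\int_Sm(s)|z^s-z|\,ds$ for a fixed $m\in\LL^1(S)$. Split $S$ according to whether $m\le AK_-$ or not, with $A$ large. Since $K_->0$ a.e.\ on $S$, we obtain
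\begin{equation}\label{eq:Omega}
\Omega\le\omega+C_\omega\Gamma\qquad\text{for every }\omega>0 .
\end{equation}

A \emph{blow-up sequence} consists of solutions with kernel $w$ and vehicle counts $N^n$, points $(t_n,x_n)$, and lengths $\lambda_n\to\infty$ with $t_n/\lambda_n\to\infty$, such that
\[
\lambda_n^{-1}\big[N^n(t_n+\lambda_nt,\,x_n+\lambda_nx)-N^n(t_n,x_n)\big]\to N_\infty(t,x)
\]
locally uniformly on $\R^2$. We say that a quantity converges \emph{uniformly on} $E\subset\R^2$ if it converges in $\LL^\infty((t_n,x_n)+\lambda_nE)$. The index $n$ is usually omitted, and $o(1)$ refers to $n\to\infty$.

\subsection{Absence of spikes}
For local conservation laws, Silvestre \cite{Si} showed that closeness to a constant in an integral norm implies uniform closeness. The following nonlocal counterpart has a different proof.

\begin{proposition}\label{prop:flat}
Suppose that Assumption 3 holds. Consider a blow-up sequence for which $N_\infty-N_k$ is constant on an open set $\mathcal O$, where $k\in I$. Then $z\to g(k)$ and $\rho,q,\tq\to k$, uniformly on compact subsets of $\mathcal O$.
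\end{proposition}

\begin{proof}
By \eqref{eq:affine} and \eqref{eq:past}, it suffices to treat $z$. We may move the centers within a compact subset of $\mathcal O$ and shrink $\lambda$ by a constant factor. Put $d\doteq|t-t_n|+|x-x_n|$. We can thus assume that
\[
\hat N\doteq N-N_k-\mathrm{const}=o(\lambda)\qquad\text{on }\{d\le10(1+\gamma)\lambda\},
\]
and we need only prove convergence on $\{d\le1\}$. We prove the upper bound, for which we may assume $k<\rmax$.

\step{Step 1 (An auxiliary function).}
Fix $k_3\in(k,\rmax]$. Since $f$ is not affine on $[k,k_3]$, there are $k_1,k_2\in(k,k_3)$ such that, with $\alpha_i=g(k_i)-g(k)$,
\[
\hat\sigma_1-\hat\sigma_2=3c_0>0,\qquad\text{where }\hat\sigma_i\doteq\frac{f(k_i)-f(k)}{\alpha_i}.
\]
In the coordinates $(\tau,y)$ define $E_i=\hat N/\alpha_i-y$, and
\[
G(\tau,y)=\max_{y\le y'\le y+\lambda}E_1(\tau,y'),\qquad
H(\tau,y)=\min_{y-\lambda\le y'\le y}E_2(\tau,y'),\qquad\Theta=G-H .
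\]
These functions are uniformly Lipschitz. On $\{d\le(2+\gamma)\lambda\}$, both extrema are attained within $o(\lambda)$ of $y$, and $\Theta=o(\lambda)$. We truncate $\Theta$ at a level $o(\lambda)$, without changing it on that set. Note that
\begin{equation}\label{eq:Ei}
\partial_yE_i=\frac{z-g(k_i)}{\alpha_i},\qquad
\frac{dE_i}{d\tau}=\frac{f(k)-g(k_i)V(q)}{\alpha_i}\quad\text{along every characteristic.}
\end{equation}

\step{Step 2 (Decay of $\Theta$ along spikes).}
We claim that, for large $n$,
\begin{equation}\label{eq:clock}
\cL\Theta\le-2c_0+C\Gamma\qquad\text{a.e.\ on }\{d<\lambda,\ z>\max_{i=1,2}g(k_i)\}.
\end{equation}
Take a point $(\tau,y)$ of this set at which $N,G,H$ are differentiable. There $\partial_yE_i>0$. So $G$ is attained at some $y_1>y$ and $H$ at some $y_2<y$, and $\partial_yG=\partial_yH=0$.

At $(\tau,y_1)$ we have $N^s-N\le g(k_1)s$ for $s\le\lambda/2$. By \eqref{eq:affine}, $\tq(\tau,y_1)\le k_1+o(1)$. The backward characteristic from $(\tau,y_1)$ supplies competitors for $G$ at slightly earlier values of $\tau$. Using \eqref{eq:Ei}, \eqref{eq:past} and the continuity of $\tq$, we get
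\[
\partial_\tau G\le\frac{f(k)-g(k_1)V(\tq(\tau,y_1))}{\alpha_1}+o(1)\le-\hat\sigma_1+o(1).
\]

For $H$, minimality of $y_2$ and the inequality $z(\tau,y)>g(k_2)$ give
\[
N(\tau,y_2+s)-N(\tau,y_2)-g(k_2)s\ge-\int_0^s|z(\tau,y+r)-z(\tau,y)|\,dr\qquad\text{for all }s\ge0 .
\]
Hence $\tq(\tau,y_2)\ge k_2-\Omega(\tau,y)$ by \eqref{eq:affine}. The backward characteristic from $(\tau,y_2)$ then gives $\partial_\tau H\ge-\hat\sigma_2-C\Omega-o(1)$.

Finally, for $0\le s\le\lambda$,
\[
H^s\le H,\qquad G^s\ge G-\alpha_1^{-1}\int_0^s(z^r-g(k_1))^-\,dr\ge G-\alpha_1^{-1}\int_0^s|z^r-z|\,dr .
\]
The values $s>\lambda$ contribute $o(1)$ to $\cL\Theta$, because $\Theta$ is Lipschitz. Altogether $\cL\Theta\le-3c_0+C\Omega+o(1)$, and \eqref{eq:Omega} gives \eqref{eq:clock}.

\step{Step 3 (Maximum principle).}
Since $d$ is Lipschitz, we can fix $\vartheta>0$ with $\vartheta|\cL d|\le c_0$. Fix $\Lambda$ with $\Lambda\vartheta>g(\rmax)^2+1$, and set
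\[
\varphi=z^2-g(k_3)^2+\frac\Lambda\lambda(\Theta-\vartheta d).
\]
As $\Theta=o(\lambda)$, the set $\{\varphi>0\}$ is contained in the set in \eqref{eq:clock} for large $n$. On it, \eqref{eq:square} gives
\[
\cL\varphi\le-c_*\Gamma+\frac\Lambda\lambda(-c_0+C\Gamma)+Ce^{-\nu t}\le0 .
\]
Lemma \ref{lem:max} yields $\varphi\le0$. Thus $z\le g(k_3)+o(1)$ on $\{d\le1\}$, and we let $k_3\downarrow k$.

For the lower bound take $k_3<k$ and $k_1,k_2\in(k_3,k)$, so that $\alpha_i<0$. With the same definitions, \eqref{eq:clock} holds where $d<\lambda$ and $z<\min_{i=1,2}g(k_i)$. One concludes as before, with $(z-g(\rmax))^2$ in place of $z^2$.
\end{proof}

\subsection{The flux through a shock layer}
The next proof controls a scaling derivative by the dissipation in \eqref{eq:square}. Evans \cite{Ev} uses a related device for the vanishing viscosity limit.

\begin{proposition}\label{prop:jump}
Suppose that Assumption 3 holds. Consider a blow-up sequence with $N_\infty=N_{\rho_l}$ for $x<\sigma t$ and $N_\infty=N_{\rho_r}$ for $x>\sigma t$, where $\sigma,j$ are given by \eqref{eq:RH}. Then
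\[
\rho\,(v(q)-\sigma)\to j\qquad\text{uniformly on compact subsets of }\R^2 .
\]
\end{proposition}

\begin{proof}
Write $T=t-t_n$ and $X=x-x_n$, normalize $N(t_n,x_n)=0$, and define
\[
R\doteq N-Xz+(T+\gamma X)J .
\]
Then $|R|\le C(|T|+|X|)$. Along characteristics, $dN/d\tau=0$, $dX/d\tau=V(q)$ and $d(T+\gamma X)/d\tau=1$. Also $T+\gamma X$ is constant on rays. Hence \eqref{eq:grad} gives
\begin{equation}\label{eq:LR}
\cL R=-c\int_0^{t/\gamma}K\,(N^s-N-sz^s)\,ds+O\big((1+|T|+|X|)e^{-\nu t}\big).
\end{equation}
The integral is at most $\Omega$ in absolute value.

Fix $\Lambda>|\sigma|$ so large that
\[
W\doteq\exp\big((|X|+\Lambda T-\lambda/2)/\sqrt\lambda\big)
\]
satisfies $\cL W\ge0$ for all large $\lambda$. Given $\omega>0$, consider
\[
\varphi=\pm R+M_\omega\big(z^2-g(\rmax)^2\big)-\omega\lambda-C_1\max\{-T,0\}-W .
\]
We check that $\varphi\le0$ for $T\le0$, if $C_1$ and $n$ are large. There are three cases.
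\begin{itemize}
\item If $|X|\le4\Lambda|T|$, then $|R|\le C_1|T|$.
\item If $4\Lambda|T|<|X|\le\lambda$, then $|R|\le\omega\lambda$. This is clear when $|X|/\lambda$ is small. The remaining points stay away from the shock line, so Proposition \ref{prop:flat} applies. With $k=\rho_l$ or $\rho_r$, it gives
\[
R=kX-f(k)T-g(k)X+(T+\gamma X)f(k)+o(\lambda)=o(\lambda).
\]
\item If $|X|>\max\{\lambda,4\Lambda|T|\}$, then $W\ge\exp(|X|/(4\sqrt\lambda))\ge|R|$.
\end{itemize}

For $0<T<\lambda$, the set $\{\varphi>0\}$ lies in $|X|\le\lambda$. Choose $M_\omega$ large. Then \eqref{eq:square}, \eqref{eq:Omega} and \eqref{eq:LR} give $\cL\varphi\le C\omega+Ce^{-\nu T}$ on this set, where the last term comes from $\max\{-T,0\}$. Lemma \ref{lem:max} yields $\varphi\le C(\omega\lambda+1)$. Since $\omega$ is arbitrary,
\[
R=o(\lambda)\qquad\text{on }\{T\ge0,\ |X|+\Lambda T\le\lambda/2\}.
\]

Consider points of this triangle with $T/\lambda$ bounded away from zero and $X=\sigma T+o(\lambda)$. There $N=-jT+o(\lambda)$ and $z-\gamma J=\rho+o(1)$. Therefore
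\[
R=T\big(\rho v(q)-\sigma\rho-j\big)+o(\lambda),
\]
which proves the assertion at such points. Any compact segment of the shock line can be placed inside the triangle, by moving the centers backward along the line and enlarging $\lambda$ by a constant factor. Away from the line, the assertion follows from Proposition \ref{prop:flat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\step{Step 1 (Reduction to blow-up sequences).}
The function $\rho^n(\ep_nt,\ep_nx)$ is a solution with kernel $w$. Suppose that one of the limits in the theorem fails. Then there are radii $r\to0$, and for each of them infinitely many $n$, for which the supremum exceeds a fixed positive number. For each $r$, choose such an $n$ sufficiently large. By Lemma \ref{lem:weak}, the centers $(t_0,x_0)/\ep_n$ and the lengths $\lambda=r/\ep_n$ form a blow-up sequence.

At a continuity point its limit is $N_k$, and Proposition \ref{prop:flat} gives a contradiction. This proves (i). Here and below, bounds for almost every time extend to every time by weak continuity.

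At a jump point the limit is that of Proposition \ref{prop:jump}. We assume $\rho_l<\rho_r$, the other case being symmetric. Define $c_i^n(t)$ as a point nearest to $x_0+\sigma(t-t_0)$ at which $\tq^n(t,\cdot)=(a_i+b_i)/2$, and as $x_0$ if there is none. Normalize $P_i$ by $Q_i(0)=(a_i+b_i)/2$. It remains to prove the expansion in (ii) along blow-up sequences. We work in the unscaled variables.

\step{Step 2 (Limits at unit scale).}
By Proposition \ref{prop:jump} and \eqref{eq:past},
\begin{equation}\label{eq:rhoF}
\rho=F(\tq)+o(1),\qquad\partial_tN+\sigma\partial_xN=-j+o(1),
\end{equation}
uniformly on compact sets. Translate the solutions to any points within $O(\lambda)$ of the centers. Since $\tq$ is uniformly Lipschitz, a subsequence of the densities converges in $\LL^\infty_{\mathrm{loc}}(\R^2)$. By \eqref{eq:rhoF}, the limit depends only on $x-\sigma t$ and solves \eqref{eq:prof}. It is therefore one of the solutions in Lemma \ref{lem:class}.

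\step{Step 3 (Each level is crossed once).}
Fix any times $t$ within $O(\lambda)$ of the centers. Let $\mathcal I$ be an $x$-interval centered on the shock line, whose length is a fixed large multiple of $\lambda$. By Proposition \ref{prop:flat}, $\tq=\tq(t,\cdot)$ tends to $\rho_l$ near its left end and to $\rho_r$ near its right end.

Let $Z=\{k\in I:f(k)=\sigma k+j\}$, and fix $k\in I\setminus Z$. At points $x\in\mathcal I$ with $\tq(x)=k$, every limit in Step 2 is a strictly monotone profile. Its direction is given by \eqref{eq:Oleinik}. So for large $n$, at every such point,
\[
s\,\big(\tq(x+s)-k\big)\big(f(k)-\sigma k-j\big)>0\qquad\text{for }1\le|s|\le3 .
\]
It follows that $\{\tq=k\}\cap\mathcal I$ has diameter at most one. Indeed, if $x'$ were the first point of this set after $x+1$, then $\tq-k$ would have opposite signs at $x+1$ and $x'-1$, with no zero in between.

If the level set is nonempty, $\tq-k$ has opposite signs on its two sides. Hence, for large $n$, the level $k$ is attained exactly when $\rho_l<k<\rho_r$. As $I\setminus Z$ is dense, all limit values of $\tq$ on $\mathcal I$ lie in $[\rho_l,\rho_r]$.

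Let $c_i$ be the point corresponding to $c^n_i$. It belongs to $\mathcal I$ for large $n$. Since a blow-up sequence can be extracted from every subsequence, this also shows that $c_i^n(t_0)\to x_0$. By Step 2 and the uniqueness in Theorem \ref{thm:profile}, $\tq(c_i+\cdot)\to Q_i$ locally uniformly.

\step{Step 4 (Summation of the layers).}
Take any points $x\in\mathcal I$. Along a subsequence, $\tq(x)\to k\in[\rho_l,\rho_r]$, and $x-c_i\to d_i\in[-\infty,\infty]$ for every $i$. By Step 3, we have $k\ge b_i$ if $d_i=+\infty$, $k\le a_i$ if $d_i=-\infty$, and $k=Q_i(d_i)$ if $d_i$ is finite. Therefore
\[
P_i(x-c_i)-a_i\ \to\
\begin{cases}
b_i-a_i,&k\ge b_i,\\
F(k)-a_i,&a_i<k<b_i,\\
0,&k\le a_i .
\end{cases}
\]
The set $Z$ has measure zero, and $F$ is the identity on it. By dominated convergence,
\[
\rho_l+\sum_i\big[P_i(x-c_i)-a_i\big]\to F(k).
\]
Together with \eqref{eq:rhoF}, this proves (ii). \qed

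\section{Long time behavior}\label{sec:long}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $c_i(t)$ be a point nearest to $\sigma_it$ at which $\tq(t,\cdot)=(a_i+b_i)/2$, and put $c_i(t)=\sigma_it$ if there is none.

Take any $t_n\to\infty$. The functions $\rho^n(t,x)=\rho(t_nt,t_nx)$ are solutions with $\ep_n=1/t_n$. Their initial densities converge weakly-$*$ to the Riemann data. The function $\rho^R$ is monotone, so each $(1,\xi)$ is a continuity point or a jump point of $\rho^R(x/t)$, and Theorem \ref{thm:local} applies there. At $(1,\sigma_i)$, the shift constructed in its proof can be taken as $c_i^n(1)=c_i(t_n)/t_n$. In particular $c_i(t)/t\to\sigma_i$.

Consider $|x/t_n-\xi|<r$, and let $n\to\infty$ and then $r\to0$. The terms in \eqref{eq:long} with $\sigma_i\ne\xi$ have a sum that tends uniformly to $\sum_{\sigma_i<\xi}(b_i-a_i)$, because $\sum_i|b_i-a_i|<\infty$. Together with $\rho^c$, they contribute $\rho^R(\xi-)$. The remaining terms are those of Theorem \ref{thm:local}. Compactness of $[-\Lambda,\Lambda]$ now gives \eqref{eq:long}.

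Finally, suppose that the averages converge uniformly, and let $x_n/t_n\to+\infty$. The initial densities of $\rho(t_nt,x_n+t_nx)$ converge weakly-$*$ to $\rho_r$. By Theorem \ref{thm:local}(i), $\rho(t_n,\cdot)\to\rho_r$ uniformly near $x_n$. The wave pattern has the same limit. The case $x_n/t_n\to-\infty$ is identical.
\end{proof}

\begin{remark}
The strict decrease of $w$ cannot simply be dropped. For $w=\mathbf 1_{[0,1]}$, the function
\[
\rho=k+\delta\sin\Big(2\pi\,\frac{x-v(k)t}{1+\gamma v(k)}\Big)
\]
has $q\equiv k$ and solves \eqref{eq:model}. It violates the conclusion of Theorem \ref{thm:long}, and its rescalings violate that of Theorem \ref{thm:local}(i).
\end{remark}

\section{Concluding remarks}

Traveling waves govern the model \eqref{eq:model}-\eqref{eq:q} in three senses. They attract all integrable perturbations, they form the shock layers of the local limit, and together with rarefaction waves they make up the long time asymptotics. By \eqref{eq:prof}, the communication delay changes a wave only by stretching it by the factor $1+\gamma\sigma$. Delay thus widens fronts that move downstream and sharpens fronts that move upstream, such as the tail of a queue.

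Several questions are not settled here. All the proofs use a positive lower bound on the density and the condition $v'<0$. For $\gamma>0$, the comparison principle relies on \eqref{eq:beta}, and we do not know whether the waves remain stable without it. When $\sigma$ equals $f'(\rho_l)$ or $f'(\rho_r)$, we obtain uniform convergence of the density and of the vehicle count, but not convergence in $\LL^1$. Finally, Theorem \ref{thm:long} locates the fronts only up to $o(t)$. For viscous equations, logarithmic corrections are known for localized data \cite{He}, and it would be interesting to find them for the nonlocal model.

\end{document}
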